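\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\title{A short proof of the neighboring mapping points theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand \sk   {\operatorname{sk}}
\newcommand \rk   {\operatorname{rk}}
\newcommand \supp {\operatorname{supp}}
\newcommand \R    {\mathbb R}
\newcommand \SSS  {\mathbb S}
\newcommand \CC   {\mathcal C}
\newcommand \JJ   {\mathcal J}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\begin{abstract}
The neighboring mapping points theorem of Malyutin and Musin turns a homotopical obstruction carried by a closed cover into an empty ball touching the images of many elements of the cover. We prove the most general form of this theorem in half a page. One explicit formula in the distance functions gives either the center of the ball or a map forbidden by the obstruction.

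The proof needs no auxiliary rank, no auxiliary lemmas, and no assumption on the ambient space. The same formula also answers a question of Malyutin and Musin on distant neighbors for maps of spheres to contractible metric spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of Malyutin and Musin~\cite{MM23}. Results of Borsuk--Ulam type find widely separated points with a common image, and they require the target to have small dimension (see~\cite{Mat03}). The theorem of~\cite{MM23} allows targets of any dimension. In exchange, the images of the points need only lie on a sphere that encloses no point of the image of the map. Such points are called spherical neighbors. The theorem comes in several degrees of generality.

\begin{itemize}
\item \emph{Plane curves.} If a closed plane curve is divided into three arcs, then the arcs have a common point or touch a disk whose interior misses the curve. This statement comes from Malyutin's work on knots~\cite{Mal20}.
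\item \emph{Simplices.} For a map of the boundary of a simplex to a contractible metric space, one set of spherical neighbors meets every facet \cite[Theorem~1]{MM23}.\footnote{Statements of~\cite{MM23} are numbered as in its arXiv version.}
\item \emph{Covers.} For a cover of Eilenberg--Pontryagin rank $r>0$ and a map that extends over the ambient space, one set of spherical neighbors meets $r+1$ elements of the cover \cite[Theorem~4]{MM23}.
\end{itemize}

The last statement is the strongest, and it is the one we prove. It rests on the homotopy classes of covers introduced by Musin~\cite{Mus16}. For later work on these classes see~\cite{Blu25}, and for other kinds of neighbors see~\cite{MS22}.

The idea is already visible for the simplex
$$
\Delta:=\{x\in\R^n\mid x_i\ge0,\ x_1+\dots+x_n=1\},\qquad n\ge2,
$$
with facets $C_i=\{x\in\Delta\mid x_i=0\}$.

\begin{prop}[\cite{MM23}]\label{prop:simplex}
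If $f$ is a continuous map of $\partial\Delta$ to a contractible metric space $(M,d)$, then some point of $M$ is equidistant from $f(C_1),\dots,f(C_n)$.
\end{prop}

\begin{proof}
Extend $f$ to $F\colon\Delta\to M$, and put $d_i(z)=d(F(z),f(C_i))$ and $w_i=\max_j d_j-d_i$. If the numbers $d_i(z)$ are never all equal, then $H=(w_1,\dots,w_n)/\sum_i w_i$ is a continuous map $\Delta\to\partial\Delta$. By Brouwer's theorem it has a fixed point $z$, which lies in some~$C_i$. But then $d_i(z)=0$, so $H_i(z)>0=z_i$, a contradiction.
\end{proof}

The only earlier proof of the general theorem that we know is the original one. It introduces a second invariant, the KKM rank, defined by minimizing over closed covers of the ambient space. Lemma~1 of~\cite{MM23} compares the two ranks, using open enlargements and partitions of unity for these covers. (One of its two inequalities suffices for the theorem.) Lemma~2 transfers the KKM rank to the target, at the cost of a case distinction. Lemma~3 applies it to the Voronoi cover of the target.

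We replace this chain by a formula. In the proof above, change $\max_j d_j$ to a minimum of such maxima, and keep the positive parts of the~$w_i$. If these weights never vanish simultaneously, then $H$ is a map that the definition of the Eilenberg--Pontryagin rank excludes. No cover of the ambient space or of the target is constructed.

Several ingredients are borrowed. Locating the ball by comparing the distances to the sets $f(C_i)$ is the idea of~\cite{MM23}. Normalizing nonnegative functions to get a map to a complex is classical~\cite{Kur33}, and so are linear homotopies between such maps (cf.~\cite{Mus16}). Weights that decrease linearly to zero at the $k$th smallest distance appear in Dudani's nearest neighbor rule~\cite{Dud76}. What we add is the choice of the cutoff radius, which adapts these weights to the complex in the definition of the rank.

\section{Definitions and results}

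All maps are continuous and all covers are finite. Empty elements of a cover do not appear in its nerve, and we discard them. For $x\in\Delta$ put $\supp x:=\{i\mid x_i>0\}$. We identify a face of $\Delta$ with its set of vertices, so $x$ lies in a subcomplex exactly when $\supp x$ is a face of that subcomplex. The definitions below are those of~\cite{MM23}.

\subsection{Spherical $f$-neighbors}

\begin{defn}[Spherical $f$-neighbors]\label{def:neighbors}
Let $f$ be a map of a space $A$ to a metric space $(M,d)$. A set $N\subset A$ with at least two points is a \emph{set of spherical $f$-neighbors} if there is $y\in M$ such that
$$
d(y,f(p))=d(y,f(A))\quad\text{for all }p\in N.
$$
\end{defn}

Put $R=d(y,f(A))$. If $R=0$, then $f(N)$ is a point. If $R>0$, then $f(N)$ lies on the sphere of radius $R$ about~$y$, and the open ball of that radius misses~$f(A)$. These are the two alternatives in \cite[Definition~1]{MM23}.\footnote{As in the proofs of~\cite{MM23}, the boundary and the interior of a ball mean the sphere and the open ball. The inclusion $\{0,1\}\to[0,1]$ shows that they cannot be read topologically.}

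\subsection{Homotopy classes of covers}

Let $\CC=\{C_1,\dots,C_n\}$ be a closed cover of a normal space~$A$. Its nerve $K\subset\Delta$ has as faces the nonempty sets $J$ with $\bigcap_{j\in J}C_j\ne\emptyset$. Call an open cover $\{U_1,\dots,U_n\}$ of $A$ an \emph{enlargement} of $\CC$ if $C_i\subset U_i$ for all $i$ and its nerve is also~$K$.

Two standard facts underlie the next definition. Every finite closed cover of a normal space has an enlargement \cite[Theorem~1.3]{Mor50}. Every finite open cover of a normal space has a subordinate partition of unity \cite[Theorem~36.1]{Mun00}.

\begin{defn}[The class of a cover]
A partition of unity $h=(h_1,\dots,h_n)$ subordinate to an enlargement of $\CC$ is a map $A\to K$. Its homotopy class is denoted by~$[\CC]$.
\end{defn}

The class does not depend on the choices. Indeed, the termwise intersection of two enlargements is an enlargement, and two partitions of unity subordinate to the same enlargement are linearly homotopic in~$K$.

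\subsection{EP ranks and spherical $f$-neighbors}

Write $K_k:=K\cup\sk_k(\Delta)$, where $\sk_k$ denotes the $k$-skeleton.

\begin{defn}[Eilenberg--Pontryagin rank]\label{def:rank}
Let $A$ be a subspace of a space~$Z$. The \emph{EP rank} $\rk(Z,A,[\CC])$ is the least $k\ge0$ for which there is a map $H\colon Z\to K_k$ such that $H|_A$ is homotopic in $K_k$ to a map of the class~$[\CC]$.
\end{defn}

\begin{thm}\label{thm:main}
Let $A$ be a compact normal subspace of a topological space~$Z$, and let $\CC=\{C_1,\dots,C_n\}$ be a closed cover of $A$ with $r:=\rk(Z,A,[\CC])>0$. Let $f$ be a map of $A$ to a metric space $(M,d)$ that extends to a map $F\colon Z\to M$. Then some set of spherical $f$-neighbors meets at least $r+1$ elements of~$\CC$. These elements can be chosen to have no common point.
\end{thm}

This is \cite[Theorem~4]{MM23}, without the assumption made there that $Z$ is normal. It is proved in Section~\ref{sec:proofs}.

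\subsection{Contractible targets}

The \emph{homotopy rank} $\rk(\CC)$ is the least $k\ge0$ for which the maps in $[\CC]$ are null-homotopic in~$K_k$. For an open cover it is defined in the same way, with partitions of unity subordinate to the cover itself. As in~\cite{MM23}, the following result is obtained by passing to a cone.

\begin{cor}[{\cite[Theorem~3]{MM23}}]\label{cor:contractible}
Let $\CC$ be a closed or open cover of a compact normal space $A$ with $\rk(\CC)>0$. For every map $f$ of $A$ to a contractible metric space, some set of spherical $f$-neighbors meets at least $\rk(\CC)+1$ elements of~$\CC$.
\end{cor}

The next statement is a by-product of the method and is not needed for Theorem~\ref{thm:main}. Let $\SSS^m$ be the unit sphere in~$\R^{m+1}$.

\begin{prop}\label{prop:sphere}
For every map $f$ of $\SSS^m$, $m\ge1$, to a contractible metric space~$M$, some set of spherical $f$-neighbors has the origin in its convex hull. Consequently, there are spherical $f$-neighbors $p$ and $q$ with
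$$
\|p-q\|\ge\sqrt{\frac{2(m+2)}{m+1}}.
$$
\end{prop}

Corollary~2 of~\cite{MM23} gives the bound $\sqrt{(m+2)/m}$. The remark following it announces the bound above, as the optimal one, for Euclidean targets of dimension greater than~$m$. It leaves open the case of a general contractible~$M$. For related covering theorems about finite sets with the origin in their convex hull, see~\cite{Mus16,Blu25}.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L:=K_{r-1}$. The nonempty subsets of $\{1,\dots,n\}$ that are not faces of $L$ form the family
$$
\JJ:=\Bigl\{J \Bigm| |J|\ge r+1,\ \bigcap_{j\in J}C_j=\emptyset\Bigr\}.
$$
This family is nonempty, for otherwise $L=\Delta$ is convex and a constant map shows that the rank is less than~$r$. Define continuous functions on $Z$ by
\begin{equation}\label{eq:weights}
d_i(z):=d(F(z),f(C_i)),\quad
\rho:=\min_{J\in\JJ}\,\max_{j\in J}\,d_j,\quad
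w_i:=\max\{\rho-d_i,\,0\}.
\end{equation}

1) \emph{All the weights $w_i$ vanish at some point of~$Z$.}

Suppose not. Then $H:=(w_1,\dots,w_n)/\sum_i w_i$ is a map $Z\to\Delta$. Every $j\in\supp H(z)$ satisfies $d_j(z)<\rho(z)$, so $\supp H(z)\notin\JJ$ by the definition of~$\rho$. Hence $H(Z)\subset L$.

If $a\in C_i$, then $d_i(a)=0$, so $w_i(a)$ is a largest weight at~$a$, and $H_i(a)>0$. Take any enlargement $\{U_i\}$ of~$\CC$. The sets
$$
V_i:=\{a\in U_i\mid H_i(a)>0\}
$$
are open in $A$ and satisfy $C_i\subset V_i\subset U_i$, so they too form an enlargement. Let $h\in[\CC]$ be a partition of unity subordinate to it. Then $\supp h(a)\subset\supp H(a)$ for all $a\in A$. Thus $h(a)$ and $H(a)$ lie in one face of~$L$, and $(1-t)h+tH|_A$ is a homotopy in~$L$. By Definition~\ref{def:rank} the rank is at most $r-1$, a contradiction.

2) \emph{If all the weights vanish at~$z$, then $y:=F(z)$ is the required center.}

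We have $\rho(z)\le d_i(z)$ for all~$i$. Let $J\in\JJ$ attain the minimum defining~$\rho(z)$. For $j\in J$,
$$
d_j(z)\le\rho(z)\le\min_i d_i(z)=d(y,f(A)),
$$
so $d_j(z)=d(y,f(A))$. Since $C_j$ is compact, there is $p_j\in C_j$ with $d(y,f(p_j))=d_j(z)$. The points $p_j$, $j\in J$, do not all coincide, because $\bigcap_{j\in J}C_j=\emptyset$. They therefore form a set of spherical $f$-neighbors, which meets the $|J|\ge r+1$ elements $C_j$, $j\in J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contractible}]
Suppose that $\CC$ is closed, and let $Z$ be the cone over~$A$. The map $f$ is null-homotopic, so it extends over~$Z$. Every map $Z\to K_k$ has null-homotopic restriction to~$A$, so $\rk(Z,A,[\CC])\ge\rk(\CC)$. Now apply Theorem~\ref{thm:main}.

If $\CC$ is open, use normality to shrink it to a closed cover $\CC'$ with $C_i'\subset C_i$. Choose an enlargement of $\CC'$ with $U_i\subset C_i$. A partition of unity subordinate to it represents both $[\CC']$ and~$[\CC]$. The nerve of $\CC'$ lies in that of~$\CC$, so $\rk(\CC')\ge\rk(\CC)$, and the closed case applies to~$\CC'$.
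\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
We use~\eqref{eq:weights} with the points of $\SSS^m$ as indices. Extend $f$ to a map $F$ of the closed unit ball, and put $d_p(z):=d(F(z),f(p))$. Let $\JJ$ be the compact set of tuples $(p_0,\dots,p_{m+1})$ of points of $\SSS^m$ whose convex hull contains~$0$. Define $\rho$ and $w_p$ as before. They are continuous, since $|\rho(z)-\rho(z')|\le d(F(z),F(z'))$. If all the weights vanish at some~$z$, then, as in step~2, a tuple attaining $\rho(z)$ gives the required set.

Suppose they never do. Then for each $z$ the set $P_z:=\{p\mid w_p(z)>0\}$ is nonempty and open in~$\SSS^m$. By Carath\'eodory's theorem and the definition of~$\rho$, its convex hull misses~$0$. Hence some nonzero linear functional $\ell_z$ is nonnegative on~$P_z$, and so positive there, because $P_z$ is open. The continuous vector field
$$
u(z):=\int_{\SSS^m}w_p(z)\,p\,dp
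$$
therefore satisfies $\ell_z(u(z))>0$. By Brouwer's theorem, $-u/\|u\|$ has a fixed point $z\in\SSS^m$, and $\ell_z(z)<0$. But $d_z(z)=0$, so $w_z(z)$ is a largest weight at~$z$. Thus $z\in P_z$ and $\ell_z(z)>0$, a contradiction.

The distance bound is the usual computation behind Jung's theorem. Write $0=\sum_k\lambda_kp_k$ as a convex combination, numbered so that $\lambda_0\ge1/(m+2)$, and put $c:=\min_{k\ge1}\langle p_0,p_k\rangle$. Taking the scalar product with $p_0$ gives $0\ge\lambda_0+c(1-\lambda_0)$, so $c\le-1/(m+1)$. For some $k$ we get $\|p_0-p_k\|^2=2-2c\ge2(m+2)/(m+1)$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item {\bf The hypotheses.} In Theorem~\ref{thm:main}, normality of $A$ serves only to provide representatives of~$[\CC]$. Compactness serves only to choose the points~$p_j$. Without it, the proof still gives $y\in F(Z)$ and $J\in\JJ$ such that $d(y,f(C_j))=d(y,f(A))$ for all $j\in J$.

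\item {\bf Other distance functions.} Step~1 uses only that the $d_i$ are continuous and that $d_i=\min_j d_j$ on~$C_i$. For any real functions on $Z$ with these two properties, there is a point at which the minimum is attained by all indices of some $J\in\JJ$. For example, when $M$ is a Euclidean space, balls can be replaced by positive homothets of any fixed convex body.

\item {\bf The KKM rank.} Lemma~1 of~\cite{MM23} also shows that the EP and KKM ranks coincide when $Z$ is normal and $A$ is closed in~$Z$. This fact is of independent interest. It is neither used nor reproved here.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Blu25}
Bludov, M. V.
``Balanced sets and homotopy invariants of covers.''
(2025), preprint arXiv:2501.05799.

\bibitem{Dud76}
Dudani, S. A.
``The distance-weighted $k$-nearest-neighbor rule.''
\textit{IEEE Trans. Systems Man Cybernet.} {\bf SMC-6}:4 (1976), 325--327.

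\bibitem{Kur33}
Kuratowski, C.
``Sur un th\'eor\`eme fondamental concernant le nerf d'un syst\`eme d'ensembles.''
\textit{Fund. Math.} {\bf 20} (1933), 191--196.

\bibitem{Mal20}
Malyutin, A. V.
``On the question of genericity of hyperbolic knots.''
\textit{Int. Math. Res. Not.} {\bf 2020}:21 (2020), 7792--7828.

\bibitem{MM23}
Malyutin, A. V. and O. R. Musin,
``Neighboring mapping points theorem.''
\textit{Algebr. Geom. Topol.} {\bf 23}:7 (2023), 3043--3070; arXiv:1812.10895.

\bibitem{MS22}
Malyutin, A. V. and I. M. Shirokov,
``Hopf-type theorems for $f$-neighbors.''
(2022), preprint arXiv:2208.13554.

\bibitem{Mat03}
Matou\v{s}ek, J.
``Using the Borsuk--Ulam theorem.''
Springer-Verlag, Berlin, 2003.

\bibitem{Mor50}
Morita, K.
``On the dimension of normal spaces. II.''
\textit{J. Math. Soc. Japan} {\bf 2} (1950), 16--33.

\bibitem{Mun00}
Munkres, J. R.
``Topology.'' 2nd ed.,
Prentice Hall, Upper Saddle River, NJ, 2000.

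\bibitem{Mus16}
Musin, O. R.
``Homotopy invariants of covers and KKM-type lemmas.''
\textit{Algebr. Geom. Topol.} {\bf 16}:3 (2016), 1799--1812.

\end{thebibliography}
\end{document}
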